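\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\sgn}{{\rm sign}\,}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\claw}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Source Coding for LRD Data]
{Second-Order Source Coding Theorems for Long-Range Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second-order term of the minimal code size for lossless and lossy compression of an arbitrary function of a long-range dependent Gaussian process. The term is governed by the effect of a small level shift on the rate-distortion trade-off. If this effect has order $m$ and the correlations decay like $k^{-D}$ with $mD<1$, the term is $n^{1-mD/2}$ times a quantile of a Hermite distribution, whereas for i.i.d.\ data it is $\sqrt n$ times a normal quantile. For lognormal data we obtain an explicit constant. For the signs of a FARIMA process with $D<1/2$, we find that the normal quantile has to be replaced by a Rosenblatt quantile.
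\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Shannon's theory gives the number $R$ of nats per observation that are needed to store a long data sequence. At a finite block length $n$ one needs a safety margin, because some sequences are harder to compress than others. For independent data, the smallest codebook that fails with probability at most $\epsilon$ has size $M^*$ with
\begin{equation}
 \log M^*=nR+\sqrt{nV}\,\Phi^{-1}(1-\epsilon)+o(\sqrt n),
\label{eq:iid}
\end{equation}
where $\Phi$ is the standard normal distribution function and $V$ is called the dispersion. This is due to Strassen (1962) for lossless coding, and to Ingber and Kochman (2011) and Kostina and Verd\'u (2012) for lossy coding; see also Kontoyiannis (2000). The lossless theory was extended to Markov and mixing sources by Kontoyiannis (1997) and Kontoyiannis and Verd\'u (2014). For lossy coding with memory, Tian and Kostina (2019) and Tasci and Kostina (2026) treat Gaussian sources under squared error, and Krishnamachari (2026) gives a converse for binary Markov chains. In all of these results the second-order term is of the form (\ref{eq:iid}).

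Compressed data often behave differently. Beran, Sherman, Taqqu and Willinger (1995) found that the bit rate of coded video is long-range dependent (LRD), so that its fluctuations exceed $\sqrt n$. O\u{g}uz and Anantharam (2010) asked whether such behaviour can be forced by the source, whatever the code. They showed that this is so for lossless coding of LRD renewal processes. For lossy coding, they obtained a converse when the Shannon lower bound is tight; see O\u{g}uz and Anantharam (2012) and O\u{g}uz (2012). These are the results closest to ours. To our knowledge, it has remained open what replaces (\ref{eq:iid}) for non-Gaussian LRD sources.

In the present paper, we answer this question for the standard model of long-range dependence, an instantaneous function of a Gaussian process. We prove direct and converse theorems that match in the second-order term. The function is arbitrary, the distortion measure is general, and we need neither a mixing condition nor a formula for the rate-distortion function. The order of the term is not determined by the Hermite rank of the data. It is determined by the first non-vanishing derivative of the optimal coding cost with respect to a shift in the level of the Gaussian process. For instance, (\ref{eq:iid}) remains true for Gaussian LRD data, but it fails for their exponentials. For their signs, it can fail with a non-Gaussian limit.

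We consider observations $X_i=G(\xi_i)$, where $G$ is measurable and $(\xi_i)_{i\in\Z}$ is a stationary Gaussian process with mean zero, variance one and autocovariances $\rho(k)=\int_{-\pi}^{\pi}e^{ik\theta}f(\theta)\,d\theta$. We assume that
\begin{equation}
 f(\theta)=|1-e^{i\theta}|^{D-1}f_0(\theta),\qquad 0<D<1,
\label{eq:f}
\end{equation}
where $f_0$ is even, positive and Lipschitz continuous on $[-\pi,\pi]$. This covers fractional Gaussian noise with Hurst parameter $1-D/2$ and invertible FARIMA processes with $d=(1-D)/2$. Since $f(\theta)-f_0(0)|\theta|^{D-1}$ has bounded variation, $k^D\rho(k)$ has a positive limit.

The data are reproduced by letters from a compact metric space $B$. We denote the distortion between $G(x)$ and $y\in B$ by $w(x,y)\in[0,\infty]$. We assume that $w$ is measurable in $x$ and continuous in $y$, and that for some finite set $B_0\subset B$
\begin{equation}
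 E\,w_0(\xi_1)^2<\infty,\qquad\mbox{where } w_0(x)=\min_{y\in B_0}w(x,y).
\label{eq:w}
\end{equation}
Squared error is obtained with $B=[-\infty,\infty]$, provided $EX_1^4<\infty$. In the {\em lossless case}, $G$ has a finite range $B=B_0$, and $w(x,y)$ equals $0$ if $y=G(x)$ and $\infty$ otherwise. For $y\in B^n$ we write $w_n(y)=\sum_{i=1}^n w(\xi_i,y_i)$. Our encoders use the data only through the functions $w(\xi_i,\cdot)$, and hence only through the $X_i$.

A {\em code} is a countable list of words $y\in B^n$ with lengths $\ell(y)$ satisfying Kraft's inequality $\sum_y e^{-\ell(y)}\le1$, together with a measurable encoder that selects a word $Y$ from the list. Its {\em cost} at slope $s>0$ is
\[
 L_n=\ell(Y)+s\,w_n(Y).
\]
In the lossless case, a finite cost is just the code length. We denote by $M^*(n,\delta,\epsilon)$ the smallest size of a set of words such that $P(\min_y w_n(y)>n\delta)\le\epsilon$. Finally, we introduce the rate-distortion function and its Legendre transform,
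\begin{align*}
 R(\delta)&=\inf_n\frac1n\inf\{I(X_1,\ldots,X_n;Y): Ew_n(Y)\le n\delta\},\\
 \Lambda(s)&=\inf_\delta\,\{R(\delta)+s\delta\},
\end{align*}
where $I$ denotes mutual information. The function $R$ is convex; see Berger (1971). We write $\Lambda(s,u)$ for the value of $\Lambda(s)$ when the data are $G(\xi_i+u)$.

Throughout, $\cS$ is a compact interval in $(0,\infty)$. Constants $C$ may depend on $f$, $w$, $\cS$ and the order of a moment, but not on block lengths or on $s\in\cS$. We denote by $T$ the shift of the sequence $\xi$ and by $\Sigma_n$ the covariance matrix of $\xi_1,\ldots,\xi_n$.

\section{Optimal Cost of Coding Adjacent Blocks}
We will first show that coding two adjacent blocks separately changes the optimal cost only by a logarithmic amount. For a probability measure $\nu$ on $B^n$, let
\[
 \Psi^s_\nu=\int e^{-s\,w_n(y)}\,\nu(dy),\qquad
 \Lambda_n(s)=\min_\nu E(-\log\Psi^s_\nu).
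\]
The minimum is at most $n(\log|B_0|+sEw_0(\xi_1))$, and it is attained, by weak compactness and Fatou's lemma. It equals the infimum of $I(X_1,\ldots,X_n;Y)+sEw_n(Y)$, see Csisz\'ar (1974), and thus $\Lambda=\inf_n\Lambda_n/n$. We fix a minimizer $\nu_{n,s}$ and define the tilted information
\[
 j_n^s=-\log\Psi^s_{\nu_{n,s}}\ge0.
\]
In the lossless case, $j_n^s$ is minus the logarithm of the probability of the observed word. Differentiating along $(1-t)\nu_{n,s}+t\nu$ at $t=0$, with monotone convergence, gives Csisz\'ar's optimality condition
\begin{equation}
 E\big(\Psi_\nu^s\,e^{j_n^s}\big)\le1\qquad\mbox{for all }\nu.
\label{eq:kkt}
\end{equation}
Applying it to point masses and using Kraft's inequality, we obtain for every code the pointwise converse
\begin{equation}
 E\exp(j_n^s-L_n)\le1;
\label{eq:conv}
\end{equation}
compare Kontoyiannis (2000). We will often use that a bound on $Ee^U$ gives a bound on every norm $\|U^+\|_p$.

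Let $p_n$ be the density of $(\xi_1,\ldots,\xi_n)$, and define
\[
 \iota_{a,b}=\log\frac{p_{a+b}(\xi_1,\ldots,\xi_{a+b})}{p_a(\xi_1,\ldots,\xi_a)\,p_b(\xi_{a+1},\ldots,\xi_{a+b})}.
\]

\begin{lemma}\label{lem:iota}
For every $1\le p<\infty$, we have $\|\iota_{a,b}\|_p\le C\log(a+b)$.
\end{lemma}
\begin{proof}
Let $v_k$ be the error variance of linear prediction from $k$ past values, i.e.\ the minimum of $\int|A(e^{i\theta})|^2f\,d\theta$ over polynomials $A$ of degree at most $k$ with $A(0)=1$. Let $v_k^*$ and $A_k^*$ be the minimum and the minimizer when $f_0=1$. In that case the partial autocorrelations are $d/(k-d)$, see Hosking (1981), so that $v_k^*\le(1+C/k)v_\infty^*$.

By Jackson's theorem, there is a trigonometric polynomial $P$ of degree at most $k$ with $|Pf_0-1|\le C/k$. For large $k$ it is positive. By the Fej\'er--Riesz theorem, $P=\gamma|A(e^{i\theta})|^2$, where $A(0)=1$ and $\log\gamma$ is the mean of $\log P$ over the circle. Using the polynomial $A_k^*A$ and the Kolmogorov--Szeg\H{o} formula, we get
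\[
 v_{2k}\le(1+C/k)\frac{v_k^*}{\gamma}
 \le(1+C/k)\,v_\infty^*\exp\Big(\frac1{2\pi}\int\log f_0\Big)=(1+C/k)\,v_\infty.
\]
Since $\det\Sigma_n=v_0\cdots v_{n-1}$ and $v_k$ decreases, it follows that
\[
 E\iota_{a,b}=\frac12\sum_{k<a}\log\frac{v_k}{v_{b+k}}\le C\log(a+b).
\]
Moreover $Ee^{-\iota_{a,b}}=1$, and so $E|\iota_{a,b}|\le E\iota_{a,b}+2$. Now $\iota_{a,b}$ is a polynomial of degree two in Gaussian variables, and on such polynomials all $L^p$ norms are equivalent, with universal constants; see Janson (1997).
\end{proof}

The next lemma is a pointwise version of a bound for the means due to Wyner and Ziv (1971).

\begin{lemma}\label{lem:j}
We have $\|j^s_{a+b}-j^s_a-j^s_b\circ T^a\|_p\le C\log(a+b)$ and
\begin{equation}
 0\le\Lambda_n(s)-n\Lambda(s)\le C\log(2n).
\label{eq:mean}
\end{equation}
The constants do not depend on $w$ or $s$, and only $Ew_0(\xi_1)<\infty$ is needed.
\end{lemma}
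\begin{proof}
Put $U=j^s_{a+b}-j^s_a-j^s_b\circ T^a$. Taking $\nu=\nu_{a,s}\otimes\nu_{b,s}$ in (\ref{eq:kkt}) gives $Ee^U\le1$. Next, $E\exp(-U-\iota_{a,b})$ is the mean of $e^{-U}$ when the two blocks are independent. By Fubini's theorem, it equals
\[
 \int E\big(e^{j^s_a-s\,w_a(y')}\big)\,E\big(e^{j^s_b-s\,w_b(y'')}\big)\,\nu_{a+b,s}(dy',dy''),
\]
which is at most one by (\ref{eq:kkt}). The first claim now follows from Lemma~\ref{lem:iota}. By Jensen's inequality, $0\le\Lambda_a+\Lambda_b-\Lambda_{a+b}\le E\iota_{a,b}$. Thus $\Lambda_n/n\to\Lambda$, and (\ref{eq:mean}) follows by summing the differences of $\Lambda_r/r$ along $r=n,2n,4n,\ldots$.
\end{proof}

We now construct one code that is nearly optimal at all slopes. The construction uses random codebooks and mixtures, as in Kontoyiannis and Zhang (2002).

\begin{lemma}\label{lem:code}
For each $n$ there is a list $\cC_n$ satisfying Kraft's inequality such that
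\[
 g_n^s=\min_{y\in\cC_n}\{\ell(y)+s\,w_n(y)\}
\]
satisfies $\|g_n^s-j_n^s\|_p\le C\log(2n)$ for $s\in\cS$. The function $s\mapsto g_n^s$ is concave. On $\cS$, this function and its derivative lie between $0$ and
\[
 \Gamma_n=C\Big(n+\sum_{i=1}^nw_0(\xi_i)\Big),\qquad\mbox{where }\|\Gamma_n\|_2\le Cn.
\]
\end{lemma}
\begin{proof}
Fix a rational $t>0$. Draw words $y^{(1)},y^{(2)},\ldots$ independently from $\nu=\nu_{n,t}$, and put $\mu^t=\min_k\{\log k+t\,w_n(y^{(k)})\}$. Given $\xi$, we have for $x>0$
\[
 P(e^{\mu^t}>x\mid\xi)\le\exp\Big(-\int\lfloor xe^{-t\,w_n(y)}\rfloor\,\nu(dy)\Big)\le\exp(1-xe^{-j_n^t}).
\]
Hence the mean of $\exp(\mu^t-j_n^t)$ is at most $\int_0^\infty\min(1,e^{1-x})\,dx=2$. We fix a realization of the words for which $E\exp(\mu^t-j^t_n)\le2$.

For all integers $l,h,k\ge1$, the list $\cC_n$ contains the $k$-th word belonging to $t=l/h$, with length
\[
 \log k+2\log(1+\log k)+2\log(lh)+C.
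\]
It also contains all words in $B_0^n$, with length $n\log|B_0|+C$. Kraft's inequality holds if $C$ is large. The last two claims follow at once, because the derivative of $g_n^s$ is the distortion of a minimizing word and so is at most $g_n^s/s$.

For $s\in\cS$ put $t_h=\lceil sh\rceil/h\in[s,s+1/h]$. Then
\[
 g_n^s\le\mu^{t_h}+2\log(1+\mu^{t_h})+4\log h+C.
\]
By Jensen's inequality, $\Psi^{t_h}_{\nu_{n,s}}\ge\exp(-t_hj_n^s/s)$. In view of (\ref{eq:kkt}), the variable
\[
 V=\sum_{h\ge1}h^{-2}\Big(\exp(\mu^{t_h}-j_n^{t_h})+\exp(j_n^{t_h}-t_hj_n^s/s)\Big)
\]
therefore has mean at most $5$. For every $h$,
\[
 \mu^{t_h}\le\Big(1+\frac1{sh}\Big)j_n^s+4\log h+2\log^+V.
\]
Choosing $h=\lfloor j_n^s\rfloor+1$, we obtain $g_n^s-j_n^s\le C(\log(2+j_n^s)+\log^+V)$. As $Ej_n^s\le Cn$, the right-hand side has $L^p$ norm at most $C\log(2n)$. The bound in the other direction follows from (\ref{eq:conv}).
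\end{proof}

Combining Lemmas~\ref{lem:j} and~\ref{lem:code}, we see that the {\em defects} $\Delta^s_{a,b}=g^s_{a+b}-g^s_a-g^s_b\circ T^a$ satisfy
\begin{equation}
 \sup_{s\in\cS}\|\Delta_{a,b}^s\|_p\le C\log(a+b).
\label{eq:defect}
\end{equation}

\section{Hermite Expansion of Block Functionals}
The defects are functions of whole blocks, and we therefore need a reduction principle that is uniform in the block length. Let $H_q$ be the $q$-th Hermite polynomial, and put
\[
 Q=\lfloor1/D\rfloor,\qquad S_{q,n}=\sum_{i=1}^nH_q(\xi_i).
\]
We will use the following classical facts. For $1\le q\le Q$, the variance of $S_{q,n}$ is asymptotic to a positive multiple of $n^{2-qD}$ if $qD<1$, and of $n\log n$ if $qD=1$. If $qD<1$, the process $S_{q,[nt]}/\|S_{q,n}\|_2$ converges in finite-dimensional distributions to the Hermite process $Z_q(t)$; see Dobrushin and Major (1979) and Taqqu (1979). Here $Z_1$ is fractional Brownian motion and $Z_2$ is the Rosenblatt process. If $qD=1$, then $S_{q,n}/\|S_{q,n}\|_2$ converges to a standard normal variable, again denoted by $Z_q(1)$; see Breuer and Major (1983).

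Let $\cH_r$ be the space of square-integrable functions of $\xi_1,\ldots,\xi_r$. Every $\varphi\in\cH_r$ has an orthogonal expansion in Wick products,
\[
 \varphi=E\varphi+\sum_{q\ge1}\ \sum_{i_1,\ldots,i_q=1}^rk_q(i_1,\ldots,i_q)\,{:}\xi_{i_1}\cdots\xi_{i_q}{:}\,,
\]
with symmetric coefficients. The $q$-th term has variance $q!\,\|K_q\|_f^2$, where
\[
 K_q(\theta)=\sum_{\mathbf i}k_q(\mathbf i)e^{i\langle\mathbf i,\theta\rangle},\qquad
 \|K\|_f^2=\int|K(\theta)|^2\prod_af(\theta_a)\,d\theta.
\]
The mean of a Wick product under a shift of $\xi$ by a vector $v$ is $v_{i_1}\cdots v_{i_q}$, and the likelihood ratio of the shift is square-integrable. Hence
\begin{equation}
 E\varphi(\xi+u)=\sum_{q\ge0}\frac{a_q(\varphi)}{q!}u^q,\qquad a_0(\varphi)=E\varphi,\quad a_q(\varphi)=q!\,K_q(0).
\label{eq:aq}
\end{equation}

We start with a weighted Marcinkiewicz--Zygmund inequality; see Mastroianni and Totik (2000) for general results of this kind. We write $|\theta|$ for the distance from $\theta$ to $2\pi\Z$.

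\begin{lemma}\label{lem:poly}
Let $P$ be a trigonometric polynomial with frequencies in $\{1,\ldots,r\}$.
\\[1mm]
(a) For $|\theta|\le\pi/r$, we have $|P(\theta)|^2+r^{-2}|P'(\theta)|^2\le Cr^D\|P\|_f^2$.
\\[1mm]
(b) The image of the measure $|P|^2f\,d\theta$ under $\theta\mapsto t=r\theta \bmod 2\pi$ has density at most $C|t|^{D-1}\|P\|_f^2$. The image of its restriction to $\{|\theta|>\pi/r\}$ has density at most $C\|P\|_f^2$.
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, compactly supported and equal to one on $[-1,1]$. The kernel $V(\theta)=\sum_k\chi(k/r)e^{ik\theta}$ satisfies $|V|+|V'|/r\le Cr(1+r|\theta|)^{-2}$, by Poisson summation, and $2\pi P=V*P$. The weight $v(\theta)=(|\theta|+1/r)^{D-1}$ satisfies
\[
 v(\theta)\le v(\omega)(1+r|\theta-\omega|)^{1-D}\le Cf(\omega)(1+r|\theta-\omega|)^{1-D}.
\]
Thus, by the Cauchy--Schwarz inequality,
\begin{equation}
 \frac{v(\theta)}r\Big(|P(\theta)|^2+\frac{|P'(\theta)|^2}{r^2}\Big)
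 \le C\int\frac{|P(\omega)|^2f(\omega)}{(1+r|\theta-\omega|)^{1+D}}\,d\omega.
\label{eq:mz}
\end{equation}
This proves (a). The density in (b) at $t\in[-\pi,\pi]$ is $r^{-1}\sum_{k \bmod r}|P(\theta_k)|^2f(\theta_k)$, where $\theta_k=(t+2\pi k)/r$. The term $k=0$ comes from $\{|\theta|\le\pi/r\}$ and is at most $C|t|^{D-1}\|P\|_f^2$, by (a). For the other terms $f(\theta_k)\le Cv(\theta_k)$, and we sum (\ref{eq:mz}) over $k$.
\end{proof}

The bounds of Lemma~\ref{lem:poly} can be applied to $K_q$ one variable at a time. In particular, (a) gives
\begin{equation}
 |a_q(\varphi)|\le\sqrt{q!}\,(Cr^D)^{q/2}\|\varphi\|_2,\qquad
 \mathbf 1^\top\Sigma_r^{-1}\mathbf 1=\sup_P\frac{|P(0)|^2}{\|P\|_f^2}\le Cr^D.
\label{eq:aq-bound}
\end{equation}
We now remove the long-memory part of $\varphi\in\cH_r$ by setting
\[
 \varphi^\circ=\varphi-\sum_{q=0}^Q\frac{a_q(\varphi)}{q!\,r}\,S_{q,r}.
\]

\begin{lemma}\label{lem:block}
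For all $r,N\ge1$ and $\varphi\in\cH_r$,
\[
 \Big\|\sum_{l<N}\varphi^\circ\circ T^{lr}\Big\|_2\le C\sqrt{N\log(2r)}\;\|\varphi\|_2.
\]
For fixed $\varphi$, the sum divided by $\sqrt N$ converges in distribution to a centered, possibly degenerate, normal law, and its variance converges to that of the limit.
\end{lemma}
\begin{proof}
By (\ref{eq:aq-bound}), $\|\varphi^\circ\|_2\le C\sqrt{\log(2r)}\,\|\varphi\|_2$. The variable $\varphi^\circ$ is centered, and its kernels satisfy $K_q(0)=0$ for $q\le Q$. The variance of the sum equals
\[
 \sum_{q\ge1}q!\int\Big|\sum_{l<N}e^{ilr(\theta_1+\cdots+\theta_q)}\Big|^2|K_q(\theta)|^2\prod_af(\theta_a)\,d\theta.
\]
It is at most $CN\|\varphi^\circ\|_2^2$ once we know that the image of $|K_q|^2\prod f\,d\theta$ under $\theta\mapsto r(\theta_1+\cdots+\theta_q) \bmod 2\pi$ has density at most $C\|K_q\|_f^2$, with $C$ independent of $q$.

For $q>Q$, we apply Lemma~\ref{lem:poly}(b) in the first $Q+1$ variables and keep the others fixed. The $(Q+1)$-fold convolution of $|t|^{D-1}$ is bounded, by Young's inequality, since $(Q+1)D>1$. This gives the claim.

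For $q\le Q$, the region $\{|\theta_a|>\pi/r\}$ is handled by the second bound in Lemma~\ref{lem:poly}(b), applied in the variable $\theta_a$. On the remaining cube we put $t_a=r\theta_a$. Lemma~\ref{lem:poly}(a) and $K_q(0)=0$ yield $|K_q(\theta)|^2\le Cr^{qD}\|K_q\|_f^2\sum_at_a^2$. Thus the measure is at most
\[
 C\|K_q\|_f^2\sum_at_a^2\prod_b|t_b|^{D-1}\,dt.
\]
The $a$-th summand has a bounded density in $t_a$, and the claim follows again.

We turn to the limit theorem. It suffices to approximate the normalized sums in $L^2$, uniformly in $N$, by sums for which the assertion holds. By the bound just proved, we may assume that $\varphi^\circ$ has only finitely many non-zero kernels. Then $\varphi^\circ$ is a finite linear combination of Wick products ${:}\eta_1\cdots\eta_q{:}$, where each $\eta_a$ is one of the $\xi_i$ if $q>Q$. If $q\le Q$, the coefficients $k_q$ sum to zero. Subtracting ${:}\xi_1\cdots\xi_1{:}$ from each product and telescoping, we may then take $\eta_1$ to be a difference $\xi_k-\xi_{k'}$, the other factors being among the $\xi_i$.

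Write $\xi$ as the two-sided moving average of i.i.d.\ normal variables with transfer function $\sqrt{2\pi f}$, and let $\psi_a$ be the transfer function of $\eta_a$. By Young's inequality,
\[
 \Big\|\sum_{l<N}{:}\eta_1\cdots\eta_q{:}\circ T^{lr}\Big\|_2\le C_q\sqrt N\prod_a\|\psi_a\|_{2p_a}
 \qquad\mbox{if }\ \sum_a\frac1{p_a}=q-1,
\]
and this holds for arbitrary transfer functions. For $q>Q$ we take $p_a=q/(q-1)$; the norms are finite because $qD>1$. For $q\le Q$, the function $\psi_1$ is continuous, and we take $p_1=\infty$ and $p_2=\cdots=p_q=1$. In both cases, the $\psi_a$ can be approximated in these norms by their Fej\'er means. By multilinearity, we have reduced the problem to stationary, finitely dependent sequences with moments of all orders. These satisfy the central limit theorem of Hoeffding and Robbins (1948).
\end{proof}

\section{Asymptotic Distribution of the Code Length for LRD Data}
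We can now expand the optimal cost in Hermite sums.

\begin{theorem}\label{th:main}
Suppose that (\ref{eq:f}) and (\ref{eq:w}) hold. Then there are continuous functions $c_1,\ldots,c_Q$ on $(0,\infty)$ with the following properties.
\\[1mm]
(a) For every $s>0$, as $u\to0$,
\begin{equation}
 \Lambda(s,u)=\Lambda(s)+\sum_{q=1}^Q\frac{c_q(s)}{q!}u^q+O(|u|^{Q+1}).
\label{eq:taylor}
\end{equation}
(b) Define $U_n(s)$ by
\begin{equation}
 g_n^s=n\Lambda(s)+\sum_{q=1}^Q\frac{c_q(s)}{q!}\sum_{i=1}^nH_q(\xi_i)+\sqrt n\,U_n(s).
\label{eq:expansion}
\end{equation}
Then $U_n(s)\claw{\mathcal N}(0,\sigma^2(s))$ and $EU_n(s)^2\to\sigma^2(s)$, for some $\sigma(s)\in[0,\infty)$.
\\[1mm]
(c) The sequence $E\sup_{s\in\cS}U_n(s)^2$ is bounded, and
\[
 \lim_{\eta\to0}\limsup_{n\to\infty}E\sup_{s,s'\in\cS,\,|s-s'|\le\eta}|U_n(s)-U_n(s')|^2=0.
\]
\end{theorem}

\begin{remark}{\rm
(i) The same coefficients appear in (\ref{eq:taylor}) and (\ref{eq:expansion}). Thus the long-memory part of the cost can be read off from first-order quantities alone.
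\\[1mm]
(ii) For a sum of instantaneous functions, it is classical that the Hermite coefficients are the derivatives of the mean under a level shift. McAuley and Muirhead (2025) found the same principle for a non-local functional, the cluster count of the Gaussian free field.
\\[1mm]
(iii) No regularity of $G$ is needed. The expansion (\ref{eq:taylor}) is part of the conclusion.
}\end{remark}

We define the {\em coding rank} at slope $s$ as
\[
 m(s)=\min\{1\le q\le Q:\ c_q(s)\ne0\},
\]
with $m(s)=\infty$ if there is no such $q$. Given $m$ and $s$, we introduce a normalization and a limit variable by
\begin{equation}
 \begin{array}{lll}
 b_n=\|S_{m,n}\|_2,& Z=\dfrac{c_m(s)}{m!}\,Z_m(1),&\mbox{if }m\le Q,\\[3mm]
 b_n=\sqrt n,& Z\sim{\mathcal N}(0,\sigma^2(s)),&\mbox{if }m=\infty.
 \end{array}
\label{eq:bn}
\end{equation}
The support of an element of a Wiener chaos is an interval; see Nualart (2006), Section~2.1. Hence, for $0<\epsilon<1$, there is a unique $z_\epsilon$ such that
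\[
 P(Z>z_\epsilon+\eta)<\epsilon<P(Z>z_\epsilon-\eta)\qquad\mbox{for all }\eta>0.
\]

\begin{corollary}\label{cor:slope}
Fix $s>0$, and take $m=m(s)$ in (\ref{eq:bn}).
\\[1mm]
(a) Every sequence of codes satisfies
\[
 \liminf_{n\to\infty}P(L_n>n\Lambda(s)+xb_n)\ge P(Z>x),\qquad x\in\R.
\]
(b) If $EL_n\le n\Lambda(s)+o(b_n)$, as is the case for the codes $\cC_n$, then $(L_n-n\Lambda(s))/b_n\claw Z$. If moreover $mD<1$, the process $(L_{[nt]}-nt\Lambda(s))/b_n$ converges in finite-dimensional distributions to $c_m(s)Z_m(t)/m!$.
\\[1mm]
(c) In the lossless case, $\Lambda$ equals the entropy rate $h$. We have $\Var(j_n^s)/b_n^2\to\Var(Z)$ and
\[
 \log M^*(n,0,\epsilon)=nh+b_nz_\epsilon+o(b_n).
\]
\end{corollary}
\begin{proof}
If $m\le Q$, all terms of (\ref{eq:expansion}) after the $m$-th Hermite sum are $o(b_n)$ in $L^2$. Thus, in all cases, $(g_n^s-n\Lambda(s))/b_n$ converges to $Z$ in distribution and in second moment. By (\ref{eq:conv}) and Lemma~\ref{lem:code}, $E(g_n^s-L_n)^+=O(\log n)$ for every code, which gives (a). In (b), it follows that $E|L_n-g_n^s|=o(b_n)$. For (c), we replace $g_n^s$ by $j_n^s$. A set of $M$ words has probability at most $P(j_n^s\le\log M+\log n)+1/n$, and at most $e^t$ words satisfy $j_n^s\le t$.
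\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We will telescope $g_n^s$ over dyadic blocks, a standard device for nearly additive functionals, and apply Lemma~\ref{lem:block} at each scale. For a random, absolutely continuous function $F$ on $\cS$, put
\[
 \|F\|_{(0)}^2=E\int_\cS F^2,\qquad \|F\|_{(1)}^2=E\int_\cS(F^2+F'^2),\qquad \|F\|_*^2=E\sup_\cS F^2.
\]
The Sobolev inequality on an interval gives
\begin{equation}
 \|F\|_*^2\le C\|F\|_{(0)}\|F\|_{(1)}.
\label{eq:sob}
\end{equation}

We first bound a defect $\Delta=\Delta_{a,b}$ with $a+b=r$. By concavity, $\Delta'$ has total variation at most $C\Gamma_r$ on $\cS+[0,1]$. For $0<\eta\le1$, let $\omega(s)$ be its variation on $[s,s+\eta]$. Then
\[
 |\Delta'(s)|\le\frac{|\Delta(s+\eta)|+|\Delta(s)|}\eta+\omega(s),\qquad\int_\cS\omega^2\le C\eta\,\Gamma_r^2.
\]
We apply (\ref{eq:defect}) on $\cS+[0,1]$ and choose $\eta=r^{-2/3}$. This yields
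\begin{equation}
 \|\Delta\|_{(0)}\le C\log(2r),\quad\|\Delta\|_{(1)}\le Cr^{2/3}\log(2r),\quad\|\Delta\|_*\le Cr^{1/3}\log(2r).
\label{eq:norms}
\end{equation}

Let $\varphi_0=g_1$, and $\varphi_k=\Delta_{2^{k-1},2^{k-1}}$ for $k\ge1$. Then $\varphi_k\in\cH_r$ with $r=2^k$, and $\varphi_k$ satisfies (\ref{eq:norms}). Bounded linear maps on $\cH_r$ commute with the derivative in $s$. Hence (\ref{eq:aq-bound}) and (\ref{eq:sob}) give
\begin{equation}
 \sup_{s\in\cS}|a_q(\varphi_k^s)|\le Cr^{qD/2+1/3}\log(2r),\qquad 0\le q\le Q.
\label{eq:aq-sup}
\end{equation}
Since $qD\le1$, the series
\begin{equation}
 c_q(s)=\sum_{k\ge0}2^{-k}a_q(\varphi_k^s)=\lim_{K\to\infty}2^{-K}a_q(g^s_{2^K})=\lim_{K\to\infty}2^{-K}a_q(j^s_{2^K})
\label{eq:cq}
\end{equation}
converges uniformly on $\cS$ to a continuous function. The last equality uses (\ref{eq:aq-bound}) and Lemma~\ref{lem:code}. Note that $c_0=\Lambda$.

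We split $\{1,\ldots,n\}$ into blocks whose lengths are decreasing powers of two, and then bisect each block repeatedly. In this way we obtain
\[
 g_n=\sum_{k\ge0}\ \sum_{l<[n/2^k]}\varphi_k\circ T^{l2^k}+e_n,
\]
where $e_n$ is a sum of at most $\log_2n$ shifted defects. With $V_{k,n}=\sum_{l<[n/2^k]}\varphi_k^\circ\circ T^{l2^k}$, this becomes
\begin{equation}
 \sqrt n\,U_n=\sum_{k\ge0}V_{k,n}+e_n-\sum_{q=0}^Q\sum_{k\ge0}\frac{a_q(\varphi_k)}{q!\,2^k}\big(S_{q,n}-S_{q,2^k[n/2^k]}\big).
\label{eq:decomp}
\end{equation}
The last bracket is a sum of at most $\min(2^k,n)$ consecutive terms. Its $L^2$ norm is therefore at most $C\min(2^k,n)^{1-qD/2}\sqrt{\log(2n)}$. By (\ref{eq:norms}) and (\ref{eq:aq-sup}), the last two terms of (\ref{eq:decomp}) are $O(n^{1/3}\log^3n)$ in the norm $\|\cdot\|_*$, and so they are negligible.

Next, we apply Lemma~\ref{lem:block} to $\varphi_k$ and to its derivative. By (\ref{eq:sob}) and (\ref{eq:norms}),
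\begin{equation}
 \|V_{k,n}\|_*\le C\sqrt n\;2^{-k/6}(k+1)^{3/2},\qquad\|V_{k,n}\|_{(1)}\le C_k\sqrt n.
\label{eq:V}
\end{equation}
The first bound is summable in $k$. The second one shows that the modulus of continuity of $V_{k,n}/\sqrt n$ at distance $\eta$ has $L^2$ norm at most $C_k\sqrt\eta$. This proves (c). For fixed $K$ and $s$, the sum $\sum_{k\le K}V_{k,n}$ differs by a term bounded in $L^2$ from
\[
 \sum_{l<[n/2^K]}(g^s_{2^K})^\circ\circ T^{l2^K}.
\]
The limit theorem in Lemma~\ref{lem:block} applies to this sum. Letting $K\to\infty$ and using (\ref{eq:V}), we obtain (b).

It remains to prove (a). For small $u\ne0$, choose $r=2^K$ with $(2r)^{-D/2}<|u|\le r^{-D/2}$. This makes $u$ a local alternative for a block of length $r$, on the scale used by Dehling, Rooch and Taqqu (2013). Let $P_u$ be the law of the shifted block. By (\ref{eq:aq-bound}), the relative entropy of $P_u$ with respect to $P_0$ is bounded, and so is the $L^2(P_0)$ norm of $dP_u/dP_0$. Let $\nu$ attain the minimum $\Lambda_r(s,u)$ for the shifted data. The entropy inequality and (\ref{eq:kkt}) give
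\[
 0\le E_uj_r^s-\Lambda_r(s,u)=E_u\log\big(\Psi_\nu^se^{j_r^s}\big)\le C+\log E_0\big(\Psi_\nu^se^{j_r^s}\big)\le C.
\]
By the Cauchy--Schwarz inequality, $E_u|g_r^s-j_r^s|\le C\log(2r)$ and $Ew_0(\xi_1+u)<\infty$. Thus (\ref{eq:mean}) holds for the shifted data, and
\[
 \Lambda(s,u)=\frac{E_ug_r^s}r+O\Big(\frac{\log r}r\Big)=\sum_{k\le K}2^{-k}E\varphi_k^s(\xi+u)+O\Big(\frac{\log r}r\Big).
\]
We expand each term by (\ref{eq:aq}) up to order $Q$. By (\ref{eq:defect}) and (\ref{eq:aq-bound}), the remainders add up to at most
\[
 C|u|^{Q+1}\sum_k(k+1)\,2^{k((Q+1)D/2-1)}\le C|u|^{Q+1},
\]
because $(Q+1)D<2$. By the same bounds, adding the terms with $k>K$ to the coefficients of order $q\le Q$ changes the result by $O(r^{-1}\log r)$. Finally, $r^{-1}\log r=O(|u|^{Q+1})$, since $Q+1<2/D$. This proves (\ref{eq:taylor}).
\end{proof}

\section{Minimal Code Size at Fixed Distortion for LRD Data}
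In this section, we prescribe the distortion instead of the slope. The encoder then has to adapt the slope to the data, and so the coding rank has to be taken in a neighbourhood.

\begin{theorem}\label{th:lossy}
Suppose that (\ref{eq:f}) and (\ref{eq:w}) hold, and that $R$ is finite near $\delta$ and differentiable at $\delta$, with $R'(\delta)=-\lambda<0$. Let $m=\liminf_{s\to\lambda}m(s)$, and define $b_n$, $Z$ and $z_\epsilon$ by (\ref{eq:bn}) with this $m$ and with $s=\lambda$. Then, for every $0<\epsilon<1$,
\begin{equation}
 \log M^*(n,\delta,\epsilon)=nR(\delta)+b_nz_\epsilon+o(b_n).
\label{eq:lossy}
\end{equation}
\end{theorem}

\begin{remark}{\rm
(i) Since $R$ is convex, the differentiability assumption excludes at most countably many distortion levels.
\\[1mm]
(ii) As the $c_q$ are continuous, $m=m(\lambda)$ unless $\lambda$ lies on the boundary of one of the open sets $\{c_q\ne0\}$. These boundaries are nowhere dense. If $m<m(\lambda)$, or if $m=\infty$ and $\sigma(\lambda)=0$, then $Z=0$, and (\ref{eq:lossy}) says only that the second-order term is $o(b_n)$.
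\\[1mm]
(iii) If $m=m(\lambda)\le Q$, then $b_n/\sqrt n\to\infty$ and $Z$ is non-degenerate, so that (\ref{eq:iid}) is false for every finite $V$. If in addition $m\ge2$ and $mD<1$, then $Z$ is not Gaussian.
}\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:lossy}]
We choose $\cS=[\lambda-\eta_0,\lambda+\eta_0]$ so small that $c_q=0$ on $\cS$ for $1\le q<m$, $q\le Q$, and put $Y_n(s)=(g_n^s-n\Lambda(s))/b_n$. By Theorem~\ref{th:main}, $Y_n(\lambda)\claw Z$, and the processes $Y_n$ are bounded and asymptotically equicontinuous on $\cS$, in probability. Moreover, $\Lambda(s)-s\delta\le R(\delta)$, with equality if and only if $-s$ is a subgradient of $R$ at $\delta$, that is, $s=\lambda$.

A set of $M$ words is a code with constant length $\log M$. If its distortion exceeds $n\delta$ with probability at most $\epsilon$, then (\ref{eq:conv}) gives
\[
 \epsilon\ge P(j_n^\lambda>\log M+\lambda n\delta+\log n)-1/n.
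\]
Since $j_n^\lambda-\lambda n\delta=nR(\delta)+b_nY_n(\lambda)+O_P(\log n)$, this proves the lower bound in (\ref{eq:lossy}).

For the upper bound, fix $\kappa>0$ and put $t_n=n\delta-\kappa b_n$. For an interval $I$ of indices, let $g_I^s$ be the cost of coding the block $I$ with $\cC_{|I|}$, and define
\[
 \Omega_I(t)=\max_{s\in\cS}\,(g_I^s-st),\qquad t\in\R.
\]
The difference between $g_n^s-st_n$ and its value at $s=\lambda$ equals
\[
 n\big(\Lambda(s)-s\delta-R(\delta)\big)+b_n\big(Y_n(s)-Y_n(\lambda)+\kappa(s-\lambda)\big).
\]
The first term is non-positive, and outside any neighbourhood of $\lambda$ it is below a negative multiple of $n$. Since $b_n=o(n)$, equicontinuity yields
\begin{equation}
 \Omega_{\{1,\ldots,n\}}(t_n)=g_n^\lambda-\lambda t_n+o_P(b_n).
\label{eq:dual}
\end{equation}

We split $\{1,\ldots,n\}$ into two halves, whose sizes differ by at most one, and repeat this until we reach single indices. Let $\Delta^*$ be the maximum of $|g_I^s-g_{I'}^s-g_{I''}^s|$ over all these splits $I=I'\cup I''$ and all $s\in\cS$. Restricting $s$ to a grid of mesh $1/n$ changes the maximum by at most $3\Gamma_n/n=O_P(1)$ and leaves $O(n^2)$ variables. Hence, by (\ref{eq:defect}) with $p=8$,
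\[
 \Delta^*=O_P(n^{1/4}\log n).
\]

We claim that for every split and every $t$, one of the two halves, say $I'$, has a word $y\in\cC_{|I'|}$ with finite distortion $w_{I'}(y)$ such that
\begin{equation}
 \ell(y)+\Omega_{I''}\big(t-w_{I'}(y)\big)\le\Omega_I(t)+\Delta^*.
\label{eq:step}
\end{equation}
This is an argument of Shapley--Folkman type; compare Aubin and Ekeland (1976). Let $s^*$ maximize $g_{I'}^s+g_{I''}^s-st$ over $\cS$. Let $A'$ be the set of all $t'$ for which $s^*$ maximizes $g_{I'}^s-st'$ over $\cS$, and define $A''$ in the same way. The set $A'$ is the closed interval between the one-sided derivatives of $g_{I'}$ at $s^*$, or a half-line if $s^*$ is an endpoint of $\cS$. By concavity, $t\in A'+A''$. On $\cS$, the function $g_{I'}$ is a minimum of finitely many affine functions, by Kraft's inequality. Thus every finite endpoint of $A'$ is the distortion of a word that is optimal at $s^*$, and likewise for $A''$.

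The set $\{t'\in A':t-t'\in A''\}$ is a non-empty compact interval. Take one of its endpoints $t'$. Then $t'$ is an endpoint of $A'$, or $t-t'$ is an endpoint of $A''$. After relabeling the halves, we have $t'=w_{I'}(y)$ with $y$ optimal at $s^*$. The left-hand side of (\ref{eq:step}) then equals $g_{I'}^{s^*}+g_{I''}^{s^*}-s^*t$, which proves the claim.

We start from $I=\{1,\ldots,n\}$ and $t=t_n$. We encode one half according to (\ref{eq:step}), continue with the other half and the remaining value of $t$, and stop when a single index $i$ is left. We encode $X_i$ by the best letter from $B_0$, and we also transmit $i$, which determines the partition. This costs $\log(n|B_0|)$ additional nats and defines a code. Let $\ell$ be its length and $W$ its distortion. Observe that $\Omega_{\{i\}}(t)\ge-st$ for all $s\in\cS$, and that $\max_{i\le n}w_0(\xi_i)=o_P(\sqrt n)$, by (\ref{eq:w}). Adding up the at most $\lceil\log_2n\rceil$ inequalities (\ref{eq:step}) and using (\ref{eq:dual}), we obtain
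\begin{equation}
 \ell+\max_{s\in\cS}s(W-t_n)\le g_n^\lambda-\lambda t_n+o_P(b_n).
\label{eq:ach}
\end{equation}
On the other hand, (\ref{eq:conv}) gives $\ell+\lambda W\ge g_n^\lambda-O_P(\log n)$. Subtracting, we find $\eta_0|W-t_n|=o_P(b_n)$. Thus $P(W\le n\delta)\to1$, and by (\ref{eq:ach}),
\[
 \ell\le nR(\delta)+b_n\big(Y_n(\lambda)+\lambda\kappa+o_P(1)\big).
\]
We keep only the words of length at most $t=nR(\delta)+b_n(z_\epsilon+\lambda\kappa+\kappa)$. There are at most $e^t$ of them, and their probability of failure has upper limit at most $P(Z\ge z_\epsilon+\kappa)<\epsilon$. Letting $\kappa\to0$ completes the proof.
\end{proof}

\begin{example}{\rm
Consider lognormal data $X_i=e^{\xi_i}$ under squared error. A level shift multiplies the data by $e^u$, so that $\Lambda(s,u)=\Lambda(se^{2u})$. By (\ref{eq:taylor}), $\Lambda$ is differentiable and $c_1(s)=2s\Lambda'(s)$. Let $\delta>0$ be a point of differentiability of $R$ with $R(\delta)>0$. Then $\lambda=-R'(\delta)>0$, and $\Lambda'(\lambda)=\delta$ because $\lambda$ maximizes $\Lambda(s)-s\delta$. Thus $m=1$ and $c_1(\lambda)=2\lambda\delta$. When $\xi$ is fractional Gaussian noise with Hurst parameter $H\in(\frac12,1)$, we have $b_n=n^H$, and so
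\[
 \log M^*(n,\delta,\epsilon)=nR(\delta)+2\delta\,|R'(\delta)|\,n^H\,\Phi^{-1}(1-\epsilon)+o(n^H).
\]
}\end{example}

\begin{example}{\rm
Consider Gaussian data $X_i=\xi_i$ with $w(x,y)=|x-y|^\alpha$, $\alpha>0$. Here $\Lambda(s,u)$ does not depend on $u$, and so $m=\infty$. At every $\delta$ as in Theorem~\ref{th:lossy}, the classical expansion (\ref{eq:iid}) holds with $V=\sigma^2(\lambda)$, however strong the dependence is.
}\end{example}

\section{Minimal Code Size for Clipped Gaussian Data}
We finally determine the coding rank for a binary source whose entropy rate is not known in closed form. It turns out that the Rosenblatt distribution does occur.

\begin{theorem}\label{th:clip}
Let $\xi$ be a FARIMA$(0,d,0)$ process, i.e.\ let $f_0$ be constant, and consider lossless coding of $X_i=1_{\{\xi_i>\tau\}}$. Then
\[
 \log M^*(n,0,\epsilon)=nh+\beta_n\,(\gamma\,\zeta_\epsilon+o(1)),
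\]
where $\gamma>0$ depends only on $D$ and $\tau$, and where
\[
 \begin{array}{lll}
 \beta_n=n^{1-D/2},&\zeta_\epsilon=\Phi^{-1}(1-\epsilon),&\mbox{if }\tau\ne0,\\[1mm]
 \beta_n=n^{1-D},&P(-Z_2(1)>\zeta_\epsilon)=\epsilon,&\mbox{if }\tau=0,\ D<\frac12,\\[1mm]
 \beta_n=\sqrt{n\log n},&\zeta_\epsilon=\Phi^{-1}(1-\epsilon),&\mbox{if }\tau=0,\ D=\frac12,\\[1mm]
 \beta_n=\sqrt n,&\zeta_\epsilon=\Phi^{-1}(1-\epsilon),&\mbox{if }\tau=0,\ D>\frac12.
 \end{array}
\]
\end{theorem}

\begin{remark}{\rm
For every $\tau$, the data have Hermite rank one and Hurst parameter $1-D/2$. For $\tau\ne0$, the optimal code length has the same Hurst parameter, as in the examples of O\u{g}uz and Anantharam (2010). For $\tau=0$, optimal compression lowers it to $\max(1-D,\frac12)$.
}\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:clip}]
By Corollary~\ref{cor:slope}(c), it suffices to show that $c_1\ne0$ for $\tau\ne0$, and that for $\tau=0$ we have $c_1=0$, $c_2<0$ if $D\le\frac12$, and $\sigma>0$ if $D>\frac12$. By symmetry we may assume that $u=-\tau\ge0$. We put $\eta_i=\xi_i+u$.

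We first study $J=\Sigma_n^{-1}$. The power series of $1-(1-z)^d$ has positive coefficients with sum one. Hence $\hat p(\theta)=1-(1-\cos\theta)^d$ is the characteristic function of a symmetric random walk on $\Z$, which steps from $i$ to $i+1$ with probability at least $d/2$. Since $f$ is a multiple of $1/(1-\hat p)$, the function $\rho$ is a multiple of the Green function of this walk. Therefore $J$ is a fixed positive multiple of ${\rm Id}-P_n$, where $P_n(i,k)$ is the probability that the walk started at $i$ makes its next visit to $\{1,\ldots,n\}$ at $k$. Thus, uniformly in $n$,
\begin{equation}
 J_{ik}\le0\ \ (i\ne k),\qquad J_{i,i+1}\le-\kappa<0,\qquad J\mathbf 1\ge0,\qquad\|J\|\le C.
\label{eq:J}
\end{equation}

Recall that a non-negative function $p$ is called MTP$_2$ if $p(x\vee y)p(x\wedge y)\ge p(x)p(y)$. This property is preserved under products and under integrating out variables; see Karlin and Rinott (1980). By (\ref{eq:J}), the function $\exp(-\frac12\eta^\top J\eta+t\,\eta^\top J\mathbf 1)$ is MTP$_2$ in $(\eta,t)$. Let $\pi_t(x)$ be the probability that $\xi+t$ has the sign pattern $x\in\{-,+\}^n$. It follows that $\pi_t(x)$ is MTP$_2$ in $(x,t)$. Consequently the log-odds
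\[
 O_i^t(x)=\log\frac{\pi_t(x\mbox{ with }x_i=+)}{\pi_t(x\mbox{ with }x_i=-)}
\]
is non-decreasing in $t$ and in each $x_k$. We write $O_i=O_i^u$, and we denote by $\Theta_{ik}\ge0$ the increase of $O_i$ when $x_k$ changes from $-$ to $+$. It depends only on the remaining signs. We claim that
\begin{equation}
 E\big(\Theta_{i,i+1}(\sgn\eta)\mid\eta_i=a,\ \eta_{i+1}=b\big)\ge\kappa_1>0,
\label{eq:strict}
\end{equation}
uniformly in $n$, in $i<n$, and in $(a,b)$ from a bounded set.

To see this, let $p(a,b)$ be the density of $(\eta_i,\eta_{i+1})$ given the remaining signs. By (\ref{eq:J}), $p(a,b)e^{-\kappa ab}$ is MTP$_2$. For $a,b>0>a',b'$ we thus have
\[
 p(a,b)\,p(a',b')\ge p(a,b')\,p(a',b)\,e^{\kappa a|b'|}.
\]
Integrating and applying Jensen's inequality, we get
\[
 \Theta_{i,i+1}\ge\kappa\,E\big(|\eta_i\eta_{i+1}|\ \big|\ \eta_i>0>\eta_{i+1},\mbox{ remaining signs}\big).
\]
Let $A$ be the event $\{\Theta_{i,i+1}<\kappa\alpha\}$. By Markov's inequality,
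\[
 P(A,\ \eta_i>0>\eta_{i+1})\le2P(|\eta_1\eta_2|<2\alpha),
\]
which tends to zero with $\alpha$. The conditional laws $P_{a,b}$ of the remaining coordinates, given $(\eta_i,\eta_{i+1})=(a,b)$, are translates of one Gaussian law. Changing $(a,b)$ by $z\in\R^2$ translates it by a vector whose squared Cameron--Martin norm is at most $\|J\|\,|z|^2$. Hence $P_{a,b}(A)^2\le CP_{a',b'}(A)$ on bounded sets, by the Cauchy--Schwarz inequality. Averaging over $(a',b')\in[0,1]\times[-1,0]$ shows that $P_{a,b}(A)\le\frac12$ for a small fixed $\alpha$. This proves (\ref{eq:strict}).

Now consider the smooth function $F(v)=-E\log\pi_u(\sgn(\eta+v))$, $v\in\R^n$. The numbers $a_q(j_n^s)$ in (\ref{eq:cq}) are the derivatives of $F(t\mathbf 1)$ at $t=0$. With $\phi$ denoting the standard normal density, we have
\begin{equation}
 \partial_iF(v)=-\phi(u+v_i)\,E\big(O_i(\sgn(\eta+v))\mid\eta_i+v_i=0\big).
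\label{eq:dF}
\end{equation}

Suppose that $u>0$. Given $\eta_i=0$, we can write $\eta_k=\tilde\xi_k+u(1-\rho(i-k))$, where $\tilde\xi$ is a centered Gaussian vector. Since $O_i^u(-x)=-O_i^{-u}(x)\ge-O_i^u(x)$, we have $EO_i(\sgn\tilde\xi)\ge0$. We raise the coordinates from $\tilde\xi_k$ to $\eta_k$ one at a time, treating $k=i+1$ last. No step decreases $O_i$, and so for $i<n$
\[
 E(O_i\mid\eta_i=0)\ge E\big(\Theta_{i,i+1}\,1_{\{0<\eta_{i+1}\le u(1-\rho(1))\}}\mid\eta_i=0\big).
\]
By (\ref{eq:strict}), this is bounded below by a positive constant. For $i=n$ the left-hand side is non-negative. Summing (\ref{eq:dF}) over $i$ and using (\ref{eq:cq}), we obtain $c_1<0$.

Suppose that $u=0$. Then the entropy rate is an even function of the shift, and so $c_1=0$. Let $F_{ik}=\partial_i\partial_kF(0)$. For $i\ne k$, with $p_{ik}$ the density of $(\xi_i,\xi_k)$,
\[
 F_{ik}=-p_{ik}(0,0)\,E(\Theta_{ik}\mid\eta_i=\eta_k=0)\le0,\qquad F_{i,i+1}\le-\frac{\kappa_1}{2\pi}.
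\]
Along $v_k=t\rho(i-k)$, the conditional expectation in (\ref{eq:dF}) does not depend on $t$. Differentiating at $t=0$ gives $\sum_k\rho(i-k)F_{ik}=0$. Thus
\[
 a_2(j_n^s)=\sum_{i,k}F_{ik}=\sum_{i\ne k}(1-\rho(i-k))F_{ik}\le-(n-1)(1-\rho(1))\frac{\kappa_1}{\pi},
\]
and so $c_2<0$ when $D\le\frac12$. Finally, the second term in the Wick expansion of $j_n^s$ is $\frac12\sum_{i,k}F_{ik}\,{:}\xi_i\xi_k{:}$. Its variance is at least
\[
 \frac1{2\|J\|^2}\sum_{i,k}F_{ik}^2\ge\frac{n-1}C.
\]
When $D>\frac12$, we have $Q=1$ and $m=\infty$, and hence $\sigma^2=\lim\Var(j_n^s)/n>0$.
\end{proof}

\end{document}
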